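\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Vote}{\textnormal{\textsc{CliqueVote}}}

\title{Randomly Planted Cliques in Arbitrary Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Feige's model in which a clique on $cn$ uniformly random vertices is added to an arbitrary $n$-vertex graph.
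Agrimonti, Bressan and d'Orsi proved that, if the graph has maximum degree $(1-p)n$, then a deterministic near-linear-time algorithm finds with high probability a clique of size $(c/3)^{O(\log(2/p)/c)}\cdot n$.
We give a short, self-contained proof of their theorem.
The algorithm is a single pass of majority voting over the vertices sorted by degree, and the analysis consists of one maximization and one union bound.
The proof also gives a little more: the running time is linear, the clique is larger, and no asymptotic assumption on $n$ or $c$ is needed.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Knowing that a graph contains a large clique is of little help in finding one.
The maximum clique is $\mathsf{NP}$-hard to approximate within $n^{1-\varepsilon}$ \cite{Has99,Zuc07}.
When a clique covers a constant fraction $c$ of the vertices, the known general algorithms guarantee one of size $n^{\Omega(c)}$ \cite{BH92,AK98}.
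The problem becomes easy for $c>\frac12$, where a maximal matching in the complement leaves a clique of size at least $(2c-1)n$ unmatched \cite{CLRS09}.
For $c<\frac12$, no linear size can be guaranteed in polynomial time under the Unique Games Conjecture \cite{KR08}.

Random instances are more forgiving.
A clique planted in $G(n,\frac12)$ can be read off the degrees once its size is a large multiple of $\sqrt{n\log n}$ \cite{Kuc95}, and spectral methods reach size $\Omega(\sqrt n)$ \cite{AKS98}.
Nearly the same sizes are within reach in the semi-random setting of Feige and Kilian \cite{FK01}, even when the edges leaving the clique are the only random ones \cite{BBKS24,GW25}.

Feige \cite{Fei21} asked what can be done when no edge of the host graph is random and only the position of the clique is; see \cite{DF16} for a related model of planted colorings.
Agrimonti, Bressan and d'Orsi \cite{ABD25} showed that, for every constant $c>0$, one can then find a clique of linear size, provided that the maximum degree of the host is at most a constant fraction of $n$ smaller than one.
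Theirs is the only proof of this result that we know of.
The purpose of this note is to give a simpler one.

\subsection{Results}\label{sec:results}

We begin with the model. Throughout, $c\in(0,1)$ and $cn$ is an integer.

\begin{definition}[Random planting \cite{Fei21,ABD25}]\label{def:model}
Let $G=(V,E)$ have $n$ vertices. A sample $\hat G\sim\cG(G,K_{cn})$ is obtained by choosing a set $H\subseteq V$ of size $cn$ uniformly at random and adding to $G$ all missing edges within $H$. The vertices of $H$ are called \emph{planted}.
\end{definition}

The following is the main theorem of \cite{ABD25}, Theorem~1.2 there, with the logarithmic factors removed from the running time.

\begin{theorem}[Simplified version]\label{thm:main}
Let $G$ be an $n$-vertex graph of maximum degree $(1-p)n$, and let $\hat G\sim\cG(G,K_{cn})$.
Given only $\hat G$, a deterministic linear-time algorithm finds, with probability at least $1-n^{-2}$, a clique of size at least
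\[
  \frac n5\cdot\left(\frac c3\right)^{\frac4c\log\frac2p}.
\]
\end{theorem}

The formal version in \cite[Theorem~5.1]{ABD25} has a better exponent and failure probability $n^{-a}$ for any $a\ge1$.
Both versions follow from our Theorem~\ref{thm:formal}, whose clique size exceeds that of the formal version by a factor $\frac52(3/c)^{1+2/c}$.
The further results of \cite{ABD25}, on bicliques and on the limits of degree statistics, are not treated here.

\section{Techniques}\label{sec:techniques}

Call $n$ minus the degree of a vertex its \emph{slack}.
We start from the observation of \cite{ABD25} that planting shrinks the slack of each planted vertex by a factor of about $1-c$ and leaves the other slacks alone.
As in that paper, we deduce that planted vertices are a clear majority in some prefix of the degree ordering of $\hat G$.
What changes is how the prefix is obtained and how it is used.

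\paragraph{Obtaining the prefix.}
Let $N(t)$ be the number of vertices of slack at most $t$ in $G$.
After planting, the vertices of slack at most $(1-\frac c2)t$ should include at least $\frac c2N(t)$ planted ones, and they include at most $N((1-\frac c2)t)$ others.
So we want a point $t$ where $N$ is large and has just risen steeply.
A maximizer of $N(t)/t^r$, for a suitable exponent $r$, has both properties: comparison with $n$ gives the first, and comparison with $(1-\frac c2)t$ gives the second.
Maximizing such a ratio is a standard extremal device, close in spirit to ball growing \cite{Awe85}.
Here it replaces the geometric partition, the bulging sets and the structural dichotomy of \cite[Definition~4.1 and Lemma~4.2]{ABD25}.
Concentration is then needed only for $n+1$ fixed sets, with no conditioning and no case analysis on $c$ and $p$.

\paragraph{Using the prefix.}
The algorithm of \cite{ABD25} runs the matching-based approximation for vertex cover separately on each prefix.
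To reach near-linear time, it then restricts to a geometric sequence of prefixes and treats sparse inputs apart.
We instead maintain one clique while scanning the vertices.
A new vertex joins the clique if it can; otherwise it is discarded, together with one member not adjacent to it.
This builds the classical maximal matching \cite[Section~35.1]{CLRS09} online, and on a disjoint union of cliques it is the majority vote algorithm of Boyer and Moore \cite{BM91}.
One pass serves all prefixes at once and takes linear time as it stands.

\section{Preliminaries}\label{sec:preliminaries}

We write $\log$ for $\log_2$ and $\lVert G\rVert$ for $|V(G)|+|E(G)|$.
Graphs are given by adjacency lists in the word RAM model.
For $v\in V$, let $A_v$ be the set of vertices not adjacent to $v$ in $G$, \emph{including $v$ itself}.
The slack of $v$ is $s_v=|A_v|=n-d_v$, where $d_v$ is its degree; this is one more than in \cite{ABD25}.
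Let $V_{\le s}=\{v\in V: s_v\le s\}$.
The symbols $\hat d_v$, $\hat s_v$ and $\hat V_{\le s}$ denote the same objects in $\hat G$.

From now on $G$ has maximum degree $(1-p)n$, so that $0<p\le1$ and $pn\le s_v\le n$ for all $v$. We set
\begin{equation}\label{eq:parameters}
  r=\frac2c\log\frac3c>1,
  \qquad
  L=\frac c6\,p^{r}n=\frac{cn}{6}\left(\frac c3\right)^{\frac2c\log\frac1p}.
\end{equation}

Our only tool is the usual Chernoff bound for sampling without replacement \cite{Hoe63}.
Appendix~\ref{sec:concentration} recalls a proof of the form we use.

\begin{lemma}\label{lem:chernoff}
For every fixed $A\subseteq V$ we have $\Pr\left[\,|A\cap H|<\frac c2|A|+1\,\right]\le e^{1-c|A|/8}$.
\end{lemma}

\section{Slackness profile and densification}\label{sec:slackness}

This section shows that the planted vertices lead by a margin of $L$ among the vertices of small slack.

\begin{lemma}\label{lem:margin}
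There is an $s>0$ such that, with probability at least $1-(n+1)e^{1-3L/4}$, the set $P=\hat V_{\le s}$ satisfies $|P\cap H|-|P\setminus H|\ge L$.
\end{lemma}

\begin{proof}
Choose $t>0$ maximizing $|V_{\le t}|/t^r$.
The numerator is a step function that jumps only at slacks, so the maximum is attained at a slack, and $t\ge pn$.
Put $U=V_{\le t}$ and $s=(1-\frac c2)t$.
Comparing the ratio at $t$ with the ratios at $n$ and at $s$, and using $1-x\le2^{-x}$ for $x\ge0$, we get
\begin{equation}\label{eq:two}
  |U|\ge\left(\frac tn\right)^{r}n\ge p^rn,
  \qquad
  |V_{\le s}|\le\left(1-\frac c2\right)^{r}|U|\le2^{-cr/2}\,|U|=\frac c3|U|.
\end{equation}

The $n+1$ sets $U$ and $A_v$, $v\in V$, do not depend on $H$.
Each has size at least $p^rn=6L/c$, since $|A_v|\ge pn\ge p^rn$.
By Lemma~\ref{lem:chernoff} and a union bound, with the stated probability each of these sets $A$ satisfies $|A\cap H|\ge\frac c2|A|+1$. Assume this holds.

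A vertex $v\in U\cap H$ gains $|A_v\cap H|-1\ge\frac c2s_v$ neighbors, so $\hat s_v\le(1-\frac c2)s_v\le s$. Hence $P\cap H\supseteq U\cap H$.
A vertex outside $H$ gains no neighbors, so $P\setminus H\subseteq V_{\le s}$.
By \eqref{eq:two},
\[
  |P\cap H|-|P\setminus H|\ \ge\ \frac c2|U|-\frac c3|U|\ \ge\ \frac c6\,p^rn\ =\ L.\qedhere
\]
\end{proof}

\section{Application to \textsc{clique}}\label{sec:clique}

We now state and prove the full version of Theorem~\ref{thm:main}. The algorithm knows neither $c$ nor $p$, and it may break ties arbitrarily.

\begin{algorithm}[ht]
\caption{$\Vote(\hat G)$}\label{alg:vote}
\begin{algorithmic}[1]
\State $Q\gets\emptyset$, \ $S\gets\emptyset$
\For{each vertex $v$ of $\hat G$, from largest to smallest degree}
  \State \textbf{if} some $u\in Q$ is not adjacent to $v$ \textbf{then} remove one such $u$ from $Q$ \textbf{else} add $v$ to $Q$
  \State \textbf{if} $|Q|>|S|$ \textbf{then} $S\gets Q$
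\EndFor
\State \Return $S$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:formal}
On every input $\hat G$, \Vote\ returns a clique in time $O(\lVert\hat G\rVert)$.
If $G$ is an $n$-vertex graph of maximum degree $(1-p)n$ and $\hat G\sim\cG(G,K_{cn})$, then with probability at least $1-(n+1)e^{1-3L/4}$ this clique has size at least
\[
  L=\frac{cn}{6}\left(\frac c3\right)^{\frac2c\log\frac1p}.
\]
\end{theorem}

\begin{proof}
\textbf{Guarantees.}
By construction $Q$ is always a clique, and hence so is $S$.
The set $P$ of Lemma~\ref{lem:margin} is a prefix of the scanning order.
When exactly $P$ has been scanned, $P\setminus Q$ consists of disjoint non-adjacent pairs $\{u,v\}$, one for each removal.
Since $H$ is a clique, each pair contains a vertex of $P\setminus H$. Therefore
\[
  |Q|\ \ge\ |P|-2|P\setminus H|\ =\ |P\cap H|-|P\setminus H|.
\]
The output is at least this large, and Lemma~\ref{lem:margin} gives the bound.

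\textbf{Running time.}
Order the vertices by counting sort and keep $Q$ as a linked list.
To process $v$, stamp its neighbors with the name $v$ and walk along $Q$ up to the first vertex without this stamp. This takes $O(\hat d_v+1)$ steps.
The set $Q$ is copied to $S$ only when $v$ has just joined it, and then $|Q|\le\hat d_v+1$.
Summing over $v$ gives $O(\lVert\hat G\rVert)$.
\end{proof}

It remains to compare constants with the two statements in \cite{ABD25}.
The next corollary is Theorem~5.1 of that paper, without its assumptions that $n$ is large and that $c\in\omega(1/\log n)$.

\begin{corollary}\label{cor:formal}
Let $a\ge1$ and $K=\frac n5\left(\frac c3\right)^{2+\frac2c\log\frac2p}$.
If $K\ge1+2a\ln n$, then with probability at least $1-n^{-a}$ the clique returned by $\Vote(\hat G)$ has size at least $K$.
\end{corollary}

\begin{proof}
We have $L=\frac52(3/c)^{1+2/c}K\ge67K$.
So the failure probability in Theorem~\ref{thm:formal} is at most $(n+1)e^{1-50K}\le(n+1)e^{-49}n^{-100a}\le n^{-a}$.
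\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claimed size is $K'=\frac n5(c/3)^{4/c}p^{2r}$, and $K'\le K\le L$ because $\frac2c\log\frac2p\ge2$.
If $K'\le1$ we are done, as the output is never empty.
Otherwise $p^{2r}n>5(3/c)^4$, which gives $n>405$ and $L>\frac32\sqrt{5n}$.
Then $3L/4>2.5\sqrt n\ge4\ln n$, and the failure probability in Theorem~\ref{thm:formal} is at most $e(n+1)n^{-4}\le n^{-2}$.
\end{proof}

\appendix
\section{Concentration inequalities}\label{sec:concentration}

For completeness we prove Lemma~\ref{lem:chernoff}, using the random-subset argument of Impagliazzo and Kabanets \cite{IK10}.

\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
Let $X=|A\cap H|$ and $\mu=c|A|$.
Independently of $H$, put each element of $A$ into a set $M$ independently with probability $q=1-1/e>5/8$.
Given $H$, the probability that $M$ and $H$ are disjoint is $e^{-X}$.
Given $M$, it is $\binom{n-cn}{|M|}\big/\binom{n}{|M|}\le(1-c)^{|M|}$. Hence
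\[
  \E\big[e^{-X}\big]\le\E\big[(1-c)^{|M|}\big]=(1-cq)^{|A|}\le e^{-5\mu/8}.
\]
By Markov's inequality, $\Pr[X<\mu/2+1]\le e^{\mu/2+1}\,\E[e^{-X}]\le e^{1-\mu/8}$.
\end{proof}

\end{document}
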